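\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\usepackage{thmtools, thm-restate}

\def\AA{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\DD{{\mathcal D}}
\def\FF{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\NN{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\PP{{\mathcal P}}
\def\SS{{\mathcal S}}
\def\TT{{\mathcal T}}
\def\UU{{\mathcal U}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bS{{\mathbb S}}
\def\bZ{{\mathbb Z}}
\newcommand\Db{D^b}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Sdim}{\overline{Sdim}}
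\DeclareMathOperator{\Imag}{Im}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Triangulated categories of global dimension less than $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\DD$ be a connected proper triangulated category with a dg enhancement and a Serre functor. We show that if $\DD$ has no exceptional objects and admits a stability condition of global dimension less than $4/3$, then $\DD$ is the derived category of a smooth projective curve or of a tube, and that the constant $4/3$ is optimal. This answers a question of Sung. We also classify the numerically finite categories, with or without exceptional objects, for which the infimum of the global dimensions of stability conditions is at most one.
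\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic. This paper is about recognizing curves among triangulated categories by means of a numerical invariant of their stability conditions.

Throughout, $\DD$ is an essentially small $k$-linear triangulated category with the following properties, all of which hold for the perfect derived category of a smooth and proper dg algebra.
\begin{enumerate}
\item $\DD$ has a dg enhancement.
\item $\DD$ is \emph{proper}: the space $\bigoplus_i \Hom(X,Y[i])$ is finite-dimensional for all $X,Y \in \DD$.
\item $\DD$ has a Serre functor $\bS$.
\end{enumerate}
We call $\DD$ \emph{connected} if it is nonzero and is not a direct sum of two nonzero triangulated subcategories. Following Ikeda and Qiu \cite{IQ, Qiu}, the \emph{global dimension} of a stability condition $\sigma = (Z,\PP)$ on $\DD$ is
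$$\gldim \sigma = \sup \{\psi - \phi \mid \Hom(\PP(\phi),\PP(\psi)) \neq 0\},$$
and $\gldim \DD$ is the infimum of $\gldim \sigma$ over all $\sigma$. For a smooth complex projective variety, this invariant recovers the dimension \cite{WZ}. In general it need not be an integer.

Kikuta, Ouchi, and Takahashi \cite{KOT} showed that a connected smooth and proper category over $\bC$ has global dimension less than one exactly when it comes from a Dynkin quiver. Sung \cite{Sung} then studied connected admissible subcategories of derived categories of smooth projective varieties in characteristic zero. He proved that if such a category has no exceptional objects, and has a numerical stability condition with discrete central charge and global dimension less than $6/5$, then it is the derived category of a curve. He asked whether this result is sharp, and whether the bound can be raised to $4/3$ \cite[\S 1.1]{Sung}. Our first theorem answers both questions. In it, $\Sdim$ denotes the upper Serre dimension of \cite{EL}.

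\begin{restatable}{maintheorem}{TheoremGap}\label{theorem:Gap}
Let $\DD$ be connected and without exceptional objects. The following are equivalent:
\begin{enumerate}
\item $\gldim \DD < 4/3$,
\item $\DD$ has a split generator, $\gldim \DD < 2$, and $\Sdim \DD < 4/3$,
\item $\DD$ is equivalent to the bounded derived category of a smooth projective curve of genus at least one, or of a homogeneous tube.
\end{enumerate}
The constant $4/3$ cannot be increased in (1) or in (2), even if $\DD$ is assumed to be admissible in the derived category of a smooth projective variety.
\end{restatable}

Tubes do not occur when $\DD$ is smooth. The characterization of curves by their Serre dimension was known under the additional assumptions that $\Sdim \DD = 1$ and that $\DD$ has a Serre-invariant stability condition \cite{Sung}. For sharpness, Sung suggested a cubic surface over $\mathbb{Q}$. Our example exists over every algebraically closed field: it is the derived category of morphisms of coherent sheaves on an elliptic curve.

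Once exceptional objects are allowed, the next case after the theorem of Kikuta, Ouchi, and Takahashi is global dimension one. The problem of classifying these categories is stated in the introduction of \cite{Otani}. The known examples are quivers \cite{Qiu}, curves \cite{KOT}, orbifold projective lines \cite{Otani}, and general orbifold curves \cite{BGR}. In the converse direction, Sung treats geometric categories in which either there are no exceptional objects or the infimum is attained. The infimum is not attained for curves of genus at least two, so one cannot simply take the heart of a minimizing stability condition. We show that the known examples, together with tubes, are all there is.

\begin{restatable}{maintheorem}{TheoremOne}\label{theorem:One}
Let $\DD$ be connected and numerically finite. Then $\gldim \DD \leq 1$ if and only if $\DD$ is equivalent to the bounded derived category of
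\begin{enumerate}
\item a tube,
\item the finite-dimensional representations of a finite acyclic quiver, or
\item the coherent sheaves on a weighted projective curve.
\end{enumerate}
\end{restatable}

Both theorems are proved by reduction to van Roosmalen's classification of hereditary categories with Serre duality \cite{vR}, and the method also comes from that paper. Write $\tau = \bS[-1]$. Van Roosmalen takes an object $E$ for which $\dim \Ext^1(E,E)$ is minimal, and uses a nonzero morphism $E \to \tau E$ to produce an object with fewer self-extensions, unless $E$ is exceptional or 1-spherical. Sung adapted this argument to stability conditions of global dimension less than $6/5$. The first step towards Theorem \ref{theorem:Gap} is the following version, which applies up to global dimension two.

\begin{restatable}{maintheorem}{TheoremSpherical}\label{theorem:Spherical}
Assume that $\DD$ has no exceptional objects, and let $\sigma$ be a stability condition with $\gldim \sigma < 2$. Let $E$ be a nonzero object for which $\dim \Ext^1(E,E)$ is minimal. Then $\bS^n E$ is stable for all $n \in \bZ$, and either $E$ is 1-spherical or $\phi(\bS^3 E) \geq \phi(E) + 4$.
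\end{restatable}

As in \cite{vR} and \cite{Sung}, we begin by bounding the self-extensions of the cone of a morphism $E \to \tau E$. We then depart from these papers and consider all such morphisms at once. If the inequality in Theorem \ref{theorem:Spherical} fails, the composition of two nonzero morphisms $E \to \tau E \to \tau^2 E$ never vanishes. Hopf's lemma on bilinear maps then forces $\Hom(E,\tau^2 E)$ to be large, and the Euler form shows that the cone has fewer self-extensions than $E$.

The second step is to pass from one 1-spherical object to a hereditary heart. Sung reconstructs the curve as a moduli space, which is where he needs a geometric category. We use twist functors instead, as is done for hereditary categories in \cite{vR}, and show in \S\ref{section:Twists} that a heart of the given stability condition is hereditary. Theorem \ref{theorem:Gap} is then proved in \S\ref{section:NoExceptionals}.

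For Theorem \ref{theorem:One}, we show in \S\ref{section:NumFinite} that self-extensions bound the number of Harder--Narasimhan factors of an indecomposable object, uniformly in $\sigma$, once $\gldim \sigma$ is close to one. Every indecomposable object therefore becomes almost semistable as $\gldim \sigma$ tends to one, and a criterion of Chen and Ringel \cite{CR} shows that $\DD$ is hereditary.

\section{Preliminaries and first results}

\subsection{Serre duality}

We write $\Ext^i(X,Y) = \Hom(X,Y[i])$, and we use $\hom$ and $\ext^i$ for the dimensions of these spaces. We put
$$e(X) = \ext^1(X,X), \qquad \chi(X,Y) = \sum_i (-1)^i \ext^i(X,Y).$$
In terms of $\tau = \bS[-1]$, Serre duality reads
$$\Ext^1(X,Y) \cong \Hom(Y,\tau X)^* \cong \Hom(\tau^{-1} Y, X)^*,$$
so that $\chi(X,\tau Y) = -\chi(Y,X)$. The category $\DD$ is \emph{numerically finite} if $\Num \DD = K_0(\DD)/\rad \chi$ is finitely generated.

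An object $E$ is \emph{exceptional} if $\bigoplus_i \Ext^i(E,E) = k$. It is \emph{1-spherical} if $\tau E \cong E$, $\End E = k$, and $\Ext^i(E,E) = 0$ for $i \neq 0,1$. If $\DD$ has a split generator $P$, its \emph{upper Serre dimension} is
$$\Sdim \DD = \limsup_{n \to \infty} \frac{-\min\{i \mid \Ext^i(P,\bS^n P) \neq 0\}}{n}.$$

\subsection{Stability conditions}

A stability condition $\sigma = (Z,\PP)$ is meant in the sense of \cite{Br07}, with central charge $Z \colon K_0(\DD) \to \bC$. The only finiteness we require is that each abelian category $\PP(\phi)$ has finite length. This holds for locally finite stability conditions, and in particular under the support property. The stability conditions we construct are numerical, have discrete central charge, and satisfy the support property, so our theorems remain valid under these more restrictive conventions.

We write $\phi^+(X)$ and $\phi^-(X)$ for the largest and the smallest phase of a Harder--Narasimhan (HN) factor of $X$, and $X_{>t} \to X \to X_{\leq t}$ for the truncation triangle at phase $t$. The \emph{stable factors} of $X$ are the composition factors of its HN factors. We will constantly use that
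\begin{equation}\label{equation:Phases}
\Hom(X,Y) \neq 0 \quad \Longrightarrow \quad \phi^-(X) \leq \phi^+(Y) \quad \text{and} \quad \phi^-(Y) \leq \phi^+(X) + \gldim \sigma,
\end{equation}
and that a nonzero morphism between stable objects of the same phase is invertible.

Assume that $\gldim \sigma < 2$. Then $\Ext^2(X_{\leq t}, X_{>t}) = 0$, and objects of the same $\PP(\phi)$ have extensions in degrees $0$ and $1$ only. In particular, a stable object $X$ satisfies $\chi(X,X) = 1 - e(X)$. It is exceptional if $e(X) = 0$, and it is 1-spherical if $\tau X \cong X$.

\subsection{Hereditary categories}

A \emph{path} in $\DD$ is a sequence $X_0, \ldots, X_m$ of indecomposable objects such that, for each $i<m$, either $\Hom(X_i,X_{i+1}) \neq 0$ or $X_{i+1} \cong X_i[1]$. The following is due to Chen and Ringel \cite[Theorems 2.3 and 5.1]{CR}; see also \cite{Hubery}.

\begin{theorem}\label{theorem:ChenRingel}
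Let $\DD$ be connected. Then $\DD \cong \Db \HH$ for a hereditary abelian category $\HH$, provided that one of the following holds:
\begin{enumerate}
\item $\DD$ has a bounded $t$-structure such that $\Ext^n(X,Y) = 0$ for all $n \geq 2$ and all $X,Y$ in the heart,
\item there is no indecomposable object $X$ with a path from $X[1]$ to $X$.
\end{enumerate}
\end{theorem}

A \emph{tube} is the category of finite-dimensional nilpotent representations of an oriented cycle. It is \emph{homogeneous} if the cycle is a loop. The coherent sheaves on a \emph{weighted projective curve} are the coherent modules over a hereditary order on a smooth projective curve. We will use the two classification theorems of \cite{vR}, which rest on \cite{RV}.

\begin{theorem}[van Roosmalen]\label{theorem:vR}
Let $\HH$ be a nonzero indecomposable Ext-finite hereditary abelian category such that $\Db \HH$ has a Serre functor.
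\begin{enumerate}
\item If $\HH$ has no exceptional objects, then it is derived equivalent to a homogeneous tube or to $\coh C$, where $C$ is a smooth projective curve of genus at least one.
\item If $\HH$ is numerically finite, then it is derived equivalent to one of the three kinds of categories listed in Theorem \ref{theorem:One}.
\end{enumerate}
\end{theorem}

\begin{remark}\label{remark:Tube}
The derived category of a tube has no strong generator, and hence is not smooth. Indeed, going once around the cycle defines a natural endomorphism $x$ of the identity functor, which is nilpotent on each object. If $x^c$ vanishes on $P$, then $x^{cn}$ vanishes on all objects built from $P$ in $n$ steps, but no power of $x$ vanishes on all objects.
\end{remark}

The next proposition is known \cite{Qiu, KOT, Otani, BGR}. We include the argument, which does not depend on the characteristic.

\begin{proposition}\label{proposition:Examples}
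If $\HH$ is one of the abelian categories listed in Theorem \ref{theorem:One}, then $\gldim \Db \HH \leq 1$.
\end{proposition}

\begin{proof}
For a tube or a quiver, take $\HH$ as the heart and minus the length as the central charge. All semistable objects then have integral phase, so that $\gldim \sigma \leq 1$.

On a weighted projective curve, $\tau$ restricts to an autoequivalence of $\HH$ which preserves the rank and satisfies $\deg \tau F = \deg F + \kappa \rk F$, where $\kappa$ is the degree of the canonical sheaf. For an integer $h > 0$, consider slope stability $\sigma_h$ with central charge $-\deg + ih \rk$. The functor $\tau$ preserves semistability and changes phases by at most $|\kappa|/(\pi h)$. If $X$ and $Y$ are semistable and $\Hom(X,Y) \neq 0$, then $\Hom(Y,\tau X[1]) \neq 0$. Hence $\gldim \sigma_h \leq 1 + |\kappa|/(\pi h)$, which tends to $1$.
\end{proof}

\subsection{Self-extensions and filtrations}

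The two lemmas below are forms of Mukai's lemma; compare \cite[Lemma 2.5]{BB} and \cite[\S 2]{Sung}.

\begin{lemma}\label{lemma:Mukai}
Let $A \xrightarrow{i} X \xrightarrow{p} B \xrightarrow{w} A[1]$ be a triangle with $\Hom(A,B) = 0 = \Ext^2(B,A)$. Then $e(A) + e(B) \leq e(X)$. If moreover $\Ext^2(X,A) = 0 = \Ext^2(B,B)$, then
$$e(A) + e(B) + \ext^1(A,B) \leq e(X).$$
\end{lemma}

\begin{proof}
Let $W$ be the kernel of the map $\Ext^1(X,X) \to \Ext^1(A,B)$ given by $\xi \mapsto p[1] \circ \xi \circ i$. For $\xi \in W$, there are $\alpha \in \Ext^1(A,A)$ and $\beta \in \Ext^1(B,B)$ with $\xi \circ i = i[1] \circ \alpha$ and $p[1] \circ \xi = \beta \circ p$. They are unique because $\Hom(A,B) = 0$. The resulting linear map $W \to \Ext^1(A,A) \oplus \Ext^1(B,B)$ is surjective: for any pair $(\alpha,\beta)$, both $\alpha[1] \circ w$ and $w[1] \circ \beta$ lie in $\Ext^2(B,A) = 0$, so the pair extends to a morphism of triangles. This proves the first inequality.

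Under the additional hypotheses, both maps $\Ext^1(X,X) \to \Ext^1(X,B) \to \Ext^1(A,B)$ are surjective, so $W$ has codimension $\ext^1(A,B)$.
\end{proof}

\begin{lemma}\label{lemma:Factors}
Assume that $\gldim \sigma < 2$, and let $Y$ be a stable factor of $X$.
\begin{enumerate}
\item We have $e(Y) \leq e(X)$.
\item Assume that $\DD$ has no exceptional objects, and let $d \geq 1$ be the minimum of $e$ on stable objects. If $X$ is not stable, then $e(Y) + d \leq e(X)$.
\end{enumerate}
In the situation of (2), $d$ is thus the minimum of $e$ on all nonzero objects, and every nonzero object $X$ with $e(X) < 2d$ is stable.
\end{lemma}

\begin{proof}
We use induction on the number of stable factors, and we may assume that $X$ is not stable.

Suppose that $X$ has two nonisomorphic stable factors. If $X$ is not semistable, let $A$ be its first HN factor. If $X$ is semistable, choose a simple subobject of $X$ in $\PP(\phi(X))$, and let $A$ be the largest subobject all of whose composition factors are isomorphic to it. In both cases we get a triangle $A \to X \to B$ of nonzero objects with $\Hom(A,B) = 0 = \Ext^2(B,A)$, and the stable factors of $X$ are those of $A$ together with those of $B$. Both statements follow from Lemma \ref{lemma:Mukai} and the induction hypothesis.

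Otherwise, $X$ is semistable with $n \geq 2$ composition factors, all isomorphic to $Y$. The composition $X \twoheadrightarrow Y \hookrightarrow X$ shows that $\hom(X,X) \geq 2$. If $e(Y) = 0$, there is nothing to prove. If $e(Y) \geq 1$, then
$$e(X) = \hom(X,X) - n^2\chi(Y,Y) \geq 2 + 4(e(Y)-1) \geq 2e(Y). \qedhere$$
\end{proof}

\section{Existence of 1-spherical objects}\label{section:Existence}

In this section, $\DD$ has no exceptional objects and $\gldim \sigma < 2$. We fix a nonzero object $E$ for which $d = e(E)$ is minimal, and we write $E_i = \tau^i E$. Since $e(E_i) = d$, each $E_i$ is stable by Lemma \ref{lemma:Factors}. Let $\phi_i$ be its phase.

By Serre duality, $\hom(E_i,E_{i+1}) = d \geq 1$, so that $\phi_i \leq \phi_{i+1}$. If equality holds for some $i$, then $E_i \cong E_{i+1}$ and $E$ is 1-spherical. To prove Theorem \ref{theorem:Spherical}, we must therefore rule out the configuration
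\begin{equation}\label{equation:Window}
\phi_0 < \phi_1 < \phi_2 < \phi_3 < \phi_0 + 1.
\end{equation}

\subsection{Cones of morphisms}

The following lemma is modelled on estimates in \cite[\S 3]{vR} and \cite[\S 3]{Sung}. The point of our version is that its hypothesis involves only the phases of four objects.

\begin{lemma}\label{lemma:Cone}
Assume \eqref{equation:Window}. For every nonzero $f \colon E_1 \to E_2$, the cone $Q$ of $f$ is stable, and its phase does not depend on $f$.
\end{lemma}

\begin{proof}
As $f$ is not invertible, $Q$ is nonzero. Put $A = Q_{>\phi_3}$ and $B = Q_{\leq \phi_3}$, and consider the triangles
$$E_1 \xrightarrow{f} E_2 \to Q \to E_1[1], \qquad A \to Q \to B \to A[1].$$
Since $\Ext^2(B,A) = 0$, the maps $\Ext^1(Q,A) \to \Ext^1(A,A)$ and $\Ext^1(B,Q) \to \Ext^1(B,B)$ are surjective. The first triangle gives exact sequences
\begin{align*}
\Hom(E_1,A) &\to \Ext^1(Q,A) \to \Ext^1(E_2,A) \cong \Hom(A,E_3)^*, \\
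\Hom(E_1,B)^* \cong \Ext^1(B,E_2) &\to \Ext^1(B,Q) \to \Ext^1(B,E_1[1]) \cong \Hom(E_0[1],B)^*.
\end{align*}
The terms on the right vanish, because the phases of $A$ exceed $\phi_3$ and those of $B$ are less than $\phi_0 + 1$. Hence $e(A) \leq \hom(E_1,A)$ and $e(B) \leq \hom(E_1,B)$. For the same reasons, $\Ext^1(E_1,A) \cong \Hom(A,E_2)^* = 0$ and $\Hom(E_1,B[-1]) = 0$. The second triangle now yields
$$e(A) + e(B) \leq \hom(E_1,A) + \hom(E_1,B) = \hom(E_1,Q).$$

To bound the right-hand side, we use the exact sequence
$$\Hom(E_1,E_1) \to \Hom(E_1,E_2) \to \Hom(E_1,Q) \to \Ext^1(E_1,E_1) \to \Ext^1(E_1,E_2).$$
The first map is nonzero. So is the last one, as it is Serre dual to the map $\Hom(E_2,E_2) \to \Hom(E_1,E_2)$ given by composition with $f$. Thus $e(A) + e(B) \leq 2d-2$. By the minimality of $d$, one of $A$ and $B$ is zero. The other one is $Q$, which is then stable by Lemma \ref{lemma:Factors}.

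Finally, the phase of $Q$ lies in the interval $[\phi_2, \phi_1+1]$, which has length less than one. It is therefore determined by $Z(Q) = Z(E_2) - Z(E_1)$.
\end{proof}

\subsection{Compositions of morphisms}

We recall Hopf's lemma. It is here that we need $k$ to be algebraically closed.

\begin{lemma}\label{lemma:Hopf}
Let $b \colon U \times V \to W$ be a bilinear map of finite-dimensional vector spaces, where $\dim U = \dim V = d$. If $b(u,v) \neq 0$ for all nonzero $u$ and $v$, then $\dim W \geq 2d-1$.
\end{lemma}

\begin{proof}
The kernel of $U \otimes V \to W$ defines a linear subspace of $\bP(U \otimes V)$ of codimension at most $\dim W$. This subspace is disjoint from the Segre variety, which has dimension $2d-2$.
\end{proof}

\begin{proposition}\label{proposition:ManyMaps}
Assume \eqref{equation:Window}. Then $\chi(E,\tau^2 E) \geq 2d-1$.
\end{proposition}

\begin{proof}
Let $\psi$ be the common phase of the cones $Q$ of the nonzero morphisms $f \colon E_1 \to E_2$.

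If $\psi > \phi_3$, then $\Hom(Q,E_3) = 0$, so composition with $f$ is an injection $\Hom(E_2,E_3) \to \Hom(E_1,E_3)$. If $\psi \leq \phi_3$, then $\psi - 1 < \phi_0$ and $\Hom(E_0,Q[-1]) = 0$, so composition with $f$ is an injection $\Hom(E_0,E_1) \to \Hom(E_0,E_2)$. The same alternative holds for all nonzero $f$. Lemma \ref{lemma:Hopf} therefore gives
$$\hom(E_0,E_2) = \hom(E_1,E_3) \geq 2d-1.$$
For $j < 0$, we have $\Ext^j(E_0,E_2) = 0$ because $\phi_2 + j < \phi_0$. For $j \geq 1$, we have $\Ext^j(E_0,E_2) \cong \Hom(E_2[j-1],E_1)^* = 0$ because $\phi_2 + j - 1 > \phi_1$. Hence $\chi(E_0,E_2) = \hom(E_0,E_2)$.
\end{proof}

\subsection{Proof of existence}

\TheoremSpherical*

\begin{proof}
We have seen that the objects $\bS^n E = E_n[n]$ are stable. Suppose that $E$ is not 1-spherical and that $\phi(\bS^3 E) < \phi(E) + 4$. Then \eqref{equation:Window} holds. Let $Q$ be the cone of a nonzero morphism $E_1 \to E_2$. We have
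$$\chi(E_i,E_i) = 1-d, \qquad \chi(E_1,E_2) = -\chi(E_1,E_1) = d-1, \qquad \chi(E_2,E_1) = -\chi(E_1,E_3).$$
Since $[Q] = [E_2] - [E_1]$, Proposition \ref{proposition:ManyMaps} gives
$$\chi(Q,Q) = 3(1-d) + \chi(E,\tau^2 E) \geq 2-d.$$
By Lemma \ref{lemma:Cone}, $Q$ is stable, so $e(Q) = 1 - \chi(Q,Q) \leq d-1$. This contradicts the minimality of $d$.
\end{proof}

\section{Twist functors and hereditary hearts}\label{section:Twists}

In this section, we assume that $\DD$ is connected, that it has a 1-spherical object but no exceptional objects, and that $\gldim \sigma < 2$. Our aim is to show that $\DD$ is hereditary (Proposition \ref{proposition:Heart}).

The minimum of $e$ is now $1$, so all 1-spherical objects are stable. After rotating $\sigma$, we may assume that one of them has phase $1$. Let $\SS$ be the class of all 1-spherical objects of phase $1$, and put
$$\NN = \{X \in \DD \mid \Ext^j(X,S) = 0 \text{ for all } S \in \SS \text{ and } j \in \bZ\}.$$
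This is a thick subcategory with $\tau \NN = \NN$. For $S \in \SS$, Serre duality gives
\begin{equation}\label{equation:SphericalDuality}
\Hom(X,S[j]) \cong \Hom(S[j-1],X)^*,
\end{equation}
so $\NN$ is perpendicular to $\SS$ on both sides.

\subsection{The perpendicular subcategory}

\begin{lemma}\label{lemma:NoCancellation}
Let $S \in \SS$.
\begin{enumerate}
\item If $M$ is semistable and $\Ext^j(M,S) \neq 0$, then $j \leq \phi(M) \leq j+1$. If moreover $M$ is stable and $\phi(M) \in \bZ$, then $M$ is a shift of $S$.
\item If $M$ is an HN factor of $X$ and $\Ext^j(M,S) \neq 0$, then $\Ext^j(X,S) \neq 0$.
\item The stable factors of an object of $\NN$ lie in $\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{equation:SphericalDuality}, there are nonzero morphisms $S[j-1] \to M$ and $M \to S[j]$. The objects $S[j-1]$ and $S[j]$ are stable of phases $j$ and $j+1$, and (1) follows.

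For (2), write $\psi = \phi(M)$, so that $j \leq \psi \leq j+1$. By (1), we have $\Ext^{j+1}(X_{<\psi},S) = 0$ and $\Ext^{j-1}(X_{>\psi},S) = 0$. Hence $\Ext^j(X,S)$ surjects onto $\Ext^j(X_{\geq \psi},S)$, and the latter contains $\Ext^j(M,S)$.

By (2), it suffices to prove (3) for a semistable object $M \in \NN$. If $\phi(M) \notin \bZ$, then only one of the functors $\Ext^j(-,S)$ can be nonzero on $\PP(\phi(M))$. This functor is then exact, so it vanishes on the composition factors of $M$. If $\phi(M) \in \bZ$, let $Y$ be a simple subobject of $M$. It is not a shift of an object of $\SS$, because $M \in \NN$. Thus $Y \in \NN$ by (1), and we conclude by applying induction to $M/Y$.
\end{proof}

\subsection{Objects which remain stable under twists}

For $S \in \SS$, the twist functor $T_S$ is defined by the triangle
$$\RHom(S,X) \otimes S \to X \to T_S X \to \RHom(S,X) \otimes S[1].$$
It is an exact autoequivalence of $\DD$ \cite{ST, HKP}. It fixes $S$ and all objects of $\NN$ up to isomorphism, and in $K_0(\DD)$ we have
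\begin{equation}\label{equation:Twist}
[T_S^n X] = [X] + n\chi(X,S)[S] \qquad (n \in \bZ).
\end{equation}
Let $G$ be the group generated by $\tau$ and the functors $T_S$ for $S \in \SS$. We say that $X$ is \emph{$G$-stable} if $gX$ is stable for all $g \in G$. Counting self-extensions in order to keep objects stable under autoequivalences is a familiar device on K3 surfaces; see \cite{BB}.

\begin{lemma}\label{lemma:Generation}
Every object of $\DD$ is an iterated extension of $G$-stable objects.
\end{lemma}

\begin{proof}
We use induction on $e(X)$. If $X \neq 0$ is not $G$-stable, choose $g \in G$ such that $gX$ is not stable, and let $Y_i$ be the stable factors of $gX$. Then $X$ is an iterated extension of the objects $g^{-1}Y_i$, and $e(g^{-1}Y_i) < e(X)$ by Lemma \ref{lemma:Factors}.
\end{proof}

\begin{lemma}\label{lemma:Orthogonal}
If $X \notin \NN$ is $G$-stable and $Y \in \NN$, then $\Ext^j(X,Y) = 0$ for all $j$.
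\end{lemma}

\begin{proof}
Suppose that there is a counterexample $(X,Y)$, and choose one with $e(Y)$ minimal. Then $(\tau X, \tau Y)$ is also such a minimal counterexample. By Lemmas \ref{lemma:Factors} and \ref{lemma:NoCancellation}(3), both $Y$ and $\tau Y$ are stable.

Choose $S \in \SS$ such that $\RHom(X,S) \neq 0$. The object $X$ is not a shift of $S$, since $Y \in \NN$. By Lemma \ref{lemma:NoCancellation}(1), its phase is not an integer. After shifting $X$ and $Y$, we may assume that $0 < \phi(X) < 1$ and $\Hom(X,Y) \neq 0$. Then $\RHom(X,S)$ is concentrated in degree $0$, and $r = \chi(X,S)$ is positive.

Let $g$ lie in the subgroup generated by $\tau$ and $T_S$. Then $gX$ is stable, it is not a shift of $S$, and $\Hom(gX,S) \cong \Hom(X,S) \neq 0$. Hence $0 < \phi(gX) < 1$. By \eqref{equation:Twist},
$$Z(T_S^n X) = Z(X) + nrZ(S), \qquad Z(\tau T_S^n X) = Z(\tau X) + nrZ(S).$$
Since $Z(S)$ is a negative real number, it follows that
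$$\lim_{n \to +\infty} \phi(T_S^n X) = 1, \qquad \lim_{n \to -\infty} \phi(\tau T_S^n X) = 0.$$
As $T_S$ fixes $Y$, we have $\Hom(T_S^n X,Y) \neq 0$ for all $n$, and hence also $\Hom(Y,\tau T_S^n X[1]) \neq 0$. Thus
$$\phi(T_S^n X) \leq \phi(Y) \leq \phi(\tau T_S^n X) + 1 \qquad \text{for all } n \in \bZ,$$
and we find $\phi(Y) = 1$. The same argument, applied to $(\tau X,\tau Y)$, gives $\phi(\tau Y) = 1$.

Now $\hom(Y,\tau Y) = e(Y) \geq 1$, so the stable objects $Y$ and $\tau Y$ are isomorphic. Hence $Y \in \SS$, which is incompatible with $Y \in \NN$.
\end{proof}

\begin{proposition}\label{proposition:Heart}
We have $\NN = 0$, and $\Ext^n(X,Y) = 0$ for all $n \geq 2$ and all $X,Y \in \PP((0,1])$.
\end{proposition}

\begin{proof}
Let $\DD'$ be the triangulated subcategory generated by the $G$-stable objects outside $\NN$. By Lemma \ref{lemma:Orthogonal}, $\Hom(\DD',\NN) = 0$. Since $\bS \NN = \NN$, also $\Hom(\NN,\DD') = 0$. By Lemma \ref{lemma:Generation}, these two subcategories generate $\DD$, so $\DD = \DD' \oplus \NN$. As $\DD$ is connected and $\SS$ is not contained in $\NN$, we get $\NN = 0$.

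We claim that $\phi^+(\tau X) \leq 1$ for every $X \in \PP((0,1])$. We may assume that $X$ is stable. If $\phi(X) = 1$, then $X \notin \NN$ and Lemma \ref{lemma:NoCancellation}(1) give $X \in \SS$, so that $\tau X \cong X$. If $0 < \phi(X) < 1$, then $\Ext^j(\tau X,S) \cong \Ext^j(X,S) = 0$ for all $S \in \SS$ and $j \neq 0$. Let $M$ be an HN factor of $\tau X$. Since $M \notin \NN$, Lemma \ref{lemma:NoCancellation}(2) shows that $\Hom(M,S) \neq 0$ for some $S \in \SS$. Hence $\phi(M) \leq 1$, which proves the claim.

For $n \geq 2$, we now have $\Ext^n(X,Y) \cong \Hom(Y[n-1],\tau X)^* = 0$.
\end{proof}

\section{Categories without exceptional objects}\label{section:NoExceptionals}

We first construct the example which shows that the constant in Theorem \ref{theorem:Gap} is optimal, and then prove the theorem.

\subsection{A category of global dimension \texorpdfstring{$4/3$}{4/3}}

Let $C$ be an elliptic curve, and let $\AA$ be the abelian category whose objects are the morphisms $T = (u \colon X_1 \to X_2)$ in $\coh C$. The stability manifold of $\Db \AA$ was described over $\bC$ in \cite{MRR}. We need a single stability condition together with its global dimension, and we construct it directly by tilting, in the manner of \cite{Br08, Liu}.

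The category $\Db \AA$ is the tensor product of $\Db \coh C$ with the derived category of the quiver $A_2$. In particular, it is smooth, proper, and connected. Let $Y$ be the blow-up of $\bP^2$ in a point, with exceptional curve $\ell$. The exceptional pair $(\OO_Y, \OO_Y(\ell))$ generates the derived category of $A_2$, so $\Db \AA$ is admissible in $\Db \coh (C \times Y)$.

Since the Serre functor of $C$ is $[1]$, the functor $\tau$ is induced by the Serre functor of $A_2$. Thus
$$\tau(u \colon X_1 \to X_2) = (X_2 \to \cone u), \qquad \tau^3 \cong [1].$$
Write $r_i$ and $d_i$ for the rank and the degree of $X_i$. These four functions identify the numerical Grothendieck group with $\bZ^4$, and the Riemann--Roch theorem gives
$$\chi(T,T) = \chi(X_1,X_1) + \chi(X_2,X_2) - \chi(X_1,X_2) = r_2d_1 - r_1d_2.$$
Let $\omega = e^{i\pi/3}$, and put
$$N = r_1 + d_2 - r_2, \qquad Z = (r_2 - d_1) + N\omega.$$
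The functor $\tau$ sends $(r_1,d_1,r_2,d_2)$ to $(r_2,d_2,r_2-r_1,d_2-d_1)$. Using $\omega^2 = \omega - 1$, we find that $Z(\tau T) = \omega Z(T)$.

Note that $N \geq 0$ on objects of $\AA$ with $r_2 = 0$. Let $\TT \subseteq \AA$ consist of the objects all of whose nonzero quotients satisfy $r_2 = 0$ or $N > 0$. This class is closed under quotients and extensions. As $\AA$ is noetherian, it is part of a torsion pair $(\TT,\FF)$. Let $\BB = \langle \FF[1], \TT \rangle$ be the tilted heart \cite{HRS}, and let $\UU$ be its aisle. Thus $\UU$ consists of the complexes with $H^i = 0$ for $i > 0$ and $H^0 \in \TT$.

\begin{lemma}\label{lemma:Tilt}
The map $Z$ sends every nonzero object of $\BB$ into $\{me^{i\pi\phi} \mid m > 0,\ 0 < \phi \leq 1\}$. Furthermore, $\UU[1] \subseteq \tau \UU \subseteq \UU$.
\end{lemma}

\begin{proof}
Let $0 \neq T \in \TT$. Then $N(T) \geq 0$. If $N(T) = 0$, then $r_2 = r_1 = d_2 = 0$, so $X_2 = 0$ and $X_1$ is a nonzero torsion sheaf. Hence $Z(T) = -d_1 < 0$.

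Let $0 \neq T \in \FF$. Objects with $r_2 = 0$ lie in $\TT$, so $r_2 > 0$ on all nonzero subobjects of $T$. In particular, $u$ is injective. Moreover, $N \leq 0$ on all subobjects of $T$. Otherwise, take a subobject $T'$ with $N(T') > 0$ and $r_2(T')$ minimal. Any quotient $T'/K$ with $r_2 > 0$ then has $N(K) \leq 0$ and hence $N(T'/K) > 0$, so that $T' \in \TT$, which is absurd. For the subobject $(\mathrm{id} \colon X_1 \to X_1)$, we obtain $d_1 \leq 0$. Thus $N(T) \leq 0$, and in case of equality $Z(T) = r_2 - d_1 > 0$. This proves the first statement.

For $T \in \AA$, the cohomology of $\tau T$ lies in degrees $-1$ and $0$, and $H^0(\tau T) = (X_2 \to \coker u)$. To prove $\tau \UU \subseteq \UU$, it thus suffices to show that $H^0(\tau T) \in \TT$ for $T \in \TT$. If this fails, then $H^0(\tau T)$ has a nonzero quotient in $\FF$. The structure map of this quotient is both surjective and injective. The quotient is therefore of the form $(\mathrm{id} \colon F \to F)$, where $F$ is a quotient of $\coker u$ with $\rk F > 0$ and $\deg F \leq 0$. But then $(0 \to F)$ is a quotient of $T$ with $r_2 > 0$ and $N = \deg F - \rk F < 0$, contradicting $T \in \TT$. Finally, $\UU[1] = \tau^3 \UU \subseteq \tau \UU$.
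\end{proof}

\begin{proposition}\label{proposition:Gepner}
The pair $(Z,\BB)$ defines a stability condition $\sigma = (Z,\PP)$ on $\Db \AA$ such that $\bS \PP(\phi) = \PP(\phi + 4/3)$ for all $\phi$. In particular, $\gldim \sigma = 4/3$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:Tilt} and \cite[Lemma 1.1.2]{Pol}, we have $\tau \BB = \langle \FF'[1], \TT' \rangle$ for a torsion pair $(\TT',\FF')$ in $\BB$. Since $Z \circ \tau = \omega Z$, the number $\frac{1}{\pi}\arg Z$ lies in $(1/3,1]$ for nonzero objects of $\TT'$, and in $(0,1/3]$ for nonzero objects of $\FF'$. In particular, the function $N' = \Imag(\omega^{-1}Z)$ is nonnegative on $\TT'$ and nonpositive on $\FF'$.

We verify the Harder--Narasimhan property. Fix $X \in \BB$, and write $tX$ for its torsion part with respect to $(\TT',\FF')$. For a subobject $Y \subseteq X$, we have $tY \subseteq tX$ and $tX/tY \in \TT'$. Hence
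$$N'(Y) \leq N'(tY) \leq N'(tX), \qquad 0 \leq \Imag Z(Y) \leq \Imag Z(X).$$
So $Z(Y)$ lies in a horizontal strip which is bounded on the left. Since $Z$ takes values in the lattice $\bZ[\omega]$, it takes only finitely many values on the subobjects of $X$ whose phase exceeds a given positive number. This excludes an infinite descending chain of subobjects of $X$ with increasing phases. It also excludes an infinite chain of quotients of $X$ with decreasing phases, starting at $X$, since the kernels would have phase greater than $\phi(X)$ and distinct central charges. By \cite[Propositions 2.4 and 5.3]{Br07}, $\sigma$ is a stability condition. The categories $\PP(\phi)$ have finite length because $Z$ is discrete.

As $\TT'$ is closed under quotients and $\FF'$ under subobjects, we have $\TT' \subseteq \PP((1/3,1])$ and $\FF' \subseteq \PP((0,1/3])$. The heart $\tau \BB$ is thus contained in the heart $\PP((1/3,4/3])$, and so they are equal. Together with $Z \circ \tau = \omega Z$, this gives $\tau \PP(\phi) = \PP(\phi + 1/3)$.

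If $X$ and $Y$ are semistable and $\Hom(X,Y) \neq 0$, then $\Hom(Y,\bS X) \neq 0$, so $\phi(Y) \leq \phi(X) + 4/3$. Equality holds for $Y = \bS X$.
\end{proof}

\begin{proposition}\label{proposition:NoExceptionals}
The category $\Db \AA$ has no exceptional objects, and $\sigma$ satisfies the support property with respect to the numerical Grothendieck group.
\end{proposition}

\begin{proof}
If there is an exceptional object, then by Lemma \ref{lemma:Factors}(1) there is a stable one, say $T$. Tensoring with a line bundle $L$ of degree zero on $C$ preserves $\BB$ and all numerical classes. So $T \otimes L$ is stable of the same phase as $T$, and $\chi(T,T \otimes L) = 1$. It follows that $\Hom(T,T \otimes L) \neq 0$, whence $T \otimes L \cong T$.

Let $F$ be a cohomology sheaf of one of the two components of $T$. Taking determinants in $F \otimes L \cong F$ shows that $L^{\otimes \rk F}$ is trivial for every $L$ of degree zero, so $\rk F = 0$. Hence $r_1 = r_2 = 0$ and $\chi(T,T) = 0$, a contradiction.

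Consequently, $\chi(T,T') \leq 0$ for all stable objects $T,T'$ of the same phase, and so $\chi(T,T) \leq 0$ for all semistable $T$. On the kernel of $Z$, we have $d_1 = r_2$ and $d_2 = r_2 - r_1$, so the quadratic form $\chi(v,v) = r_1^2 - r_1r_2 + r_2^2$ is positive definite there. This is the support property.
\end{proof}

\subsection{Proof of classification}

\TheoremGap*

\begin{proof}
The categories in (3) have a split generator and upper Serre dimension $1$. By Proposition \ref{proposition:Examples}, (3) therefore implies (1) and (2).

Assume (1) or (2). Choose $\sigma$ with $\gldim \sigma < 2$, and with $\gldim \sigma < 4/3$ in case (1). Let $E$ be a nonzero object with $e(E)$ minimal. We claim that $E$ is 1-spherical. If it is not, then applying Theorem \ref{theorem:Spherical} to the objects $\bS^{3j}E$ gives
\begin{equation}\label{equation:Drift}
\phi(\bS^{3n}E) \geq \phi(E) + 4n \qquad (n \geq 0).
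\end{equation}

In case (1), we have $\Hom(\bS^j E, \bS^{j+1}E) \neq 0$ for all $j$. Hence $\phi(\bS^3 E) \leq \phi(E) + 3\gldim \sigma < \phi(E) + 4$, contradicting \eqref{equation:Drift}.

In case (2), let $P$ be a split generator. For each $n$, there is an $i_n$ such that $\Ext^{i_n}(P,\bS^{3n}E) \neq 0$. By \eqref{equation:Phases} and \eqref{equation:Drift}, we have $i_n \leq \phi^+(P) + 2 - \phi(E) - 4n$. The object $E$ is a summand of an iterated extension of finitely many shifts of $P$. So there is a constant $c$, independent of $n$, such that $\Ext^i(P,\bS^{3n}P) \neq 0$ for some $i \leq c - 4n$. Hence $\Sdim \DD \geq 4/3$, again a contradiction.

This proves the claim. By Proposition \ref{proposition:Heart} and Theorem \ref{theorem:ChenRingel}(1), we have $\DD \cong \Db \HH$ for a hereditary category $\HH$. Now (3) follows from Theorem \ref{theorem:vR}(1).

For the last statement, consider $\Db \AA$. It is connected, it is admissible in the derived category of a smooth projective variety, and it has no exceptional objects. Since $\bS^3 \cong [4]$, we have $\Sdim \Db \AA = 4/3$, so it is not among the categories in (3). By Proposition \ref{proposition:Gepner} and the implication from (1) to (3), we have $\gldim \Db \AA = 4/3$.
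\end{proof}

\begin{remark}
We do not claim that the categories $\Db \AA$ are the only examples at the value $4/3$, and we do not know whether the assumption $\gldim \DD < 2$ in (2) can be dropped.
\end{remark}

\section{Numerically finite categories}\label{section:NumFinite}

We now allow exceptional objects. We assume instead that $\DD$ is numerically finite, and we write $\rho$ for the rank of $\Num \DD$. The HN factors of an object may now have no self-extensions, so the first inequality of Lemma \ref{lemma:Mukai} no longer bounds their number. We will use the second inequality together with the Euler form.

\subsection{Counting Harder--Narasimhan factors}

In this subsection, $\sigma$ is a stability condition with $\gldim \sigma \leq 1 + \delta$, where $0 < \delta < 1$.

\begin{lemma}\label{lemma:Count}
If $\phi^+(X) - \phi^-(X) < 1 - \delta$, then $X$ has at most $\rho + e(X)$ HN factors.
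\end{lemma}

\begin{proof}
Let $X_1, \ldots, X_r$ be the HN factors, in order of decreasing phase. By \eqref{equation:Phases}, we have $\Ext^n(X_i,X_j) = 0$ for all $i,j$ and all $n \neq 0,1$, and $\Hom(X_i,X_j) = 0$ for $i < j$. The second inequality of Lemma \ref{lemma:Mukai} therefore applies to the triangle $X_1 \to X \to B$, and
$$\ext^1(X_1,B) = -\chi(X_1,B) = \sum_{j > 1} \ext^1(X_1,X_j).$$
By induction on $r$, we obtain
$$\sum_{i \leq j} \ext^1(X_i,X_j) \leq e(X).$$
Hence the set $I$ of those $i$ for which $\Ext^1(X_i,X_j) = 0$ for all $j \geq i$ has at least $r - e(X)$ elements. For $i \in I$, we have $\chi(X_i,X_i) > 0$ and $\chi(X_i,X_j) = 0$ for $j > i$. The matrix $(\chi(X_i,X_j))_{i,j \in I}$ is thus triangular with nonzero diagonal entries. So the classes $[X_i]$ for $i \in I$ are linearly independent in $\Num \DD$, and $r - e(X) \leq \rho$.
\end{proof}

\begin{proposition}\label{proposition:Width}
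Let $X$ be indecomposable, and put $n = \rho + e(X)$. If $(n+1)\delta < 1$, then $\phi^+(X) - \phi^-(X) \leq n\delta$.
\end{proposition}

\begin{proof}
The phases of two consecutive HN factors of $X$ differ by at most $\delta$. Indeed, if $t$ lay in a larger gap, then $\Ext^1(X_{\leq t}, X_{>t}) = 0$ by \eqref{equation:Phases}, and $X$ would decompose. It therefore suffices to show that $X$ has at most $n$ HN factors.

Suppose that it has more, and let $Y \to X$ be the truncation formed by the first $n+1$ of them. Then $\phi^+(Y) - \phi^-(Y) \leq n\delta < 1 - \delta$, and $e(Y) \leq e(X)$ by Lemma \ref{lemma:Mukai}. Lemma \ref{lemma:Count} gives $n + 1 \leq \rho + e(Y) \leq n$, which is absurd.
\end{proof}

\subsection{Classification}

\TheoremOne*

\begin{proof}
One direction is Proposition \ref{proposition:Examples}. For the other, assume that $\gldim \DD \leq 1$. By Theorems \ref{theorem:ChenRingel}(2) and \ref{theorem:vR}(2), it suffices to show that there is no path of the form
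$$X[1] = X_0, X_1, \ldots, X_m = X.$$
Suppose that there is one, and put $n_i = \rho + e(X_i)$. These numbers do not depend on a stability condition. Choose $\delta > 0$ with $\delta \sum_i (n_i + 1) < 1$, and then choose $\sigma$ with $\gldim \sigma \leq 1 + \delta$. For both kinds of steps in a path, we have $\phi^+(X_{i+1}) \geq \phi^-(X_i)$. By Proposition \ref{proposition:Width}, it follows that $\phi^+(X_{i+1}) \geq \phi^+(X_i) - n_i\delta$. Adding these inequalities gives
$$\phi^+(X) \geq \phi^+(X[1]) - \delta \sum_i n_i > \phi^+(X),$$
a contradiction.
\end{proof}

\begin{corollary}
Let $\DD$ be the perfect derived category of a smooth and proper dg algebra over $\bC$, and assume that $\DD$ is connected. Then $\gldim \DD = 1$ if and only if $\DD$ is the bounded derived category of a finite acyclic quiver which is not of Dynkin type, or of a weighted projective curve.
\end{corollary}

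\begin{proof}
The category $\DD$ is numerically finite (see \cite[\S 2.1]{KOT}), and it is not the derived category of a tube by Remark \ref{remark:Tube}. By \cite[Theorem 5.12]{KOT}, we have $\gldim \DD < 1$ exactly when $\DD$ comes from a Dynkin quiver. Now apply Theorem \ref{theorem:One}.
\end{proof}

\end{document}
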